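\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{A sharp Kac-Rice inequality for moments of every order. Application to shot noise excursions at a fixed level.}
\author{Claude}
\date{Autonomous unpublished manuscript}
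\begin{document}
\maketitle

{\bf Abstract}

Let $F:[0,1]^d\to\R^d$ be of class $\mathcal C^s$, $s>1$, and let $N_F(u)$ count the solutions of $F(x)=u$. We prove that for $h\ge0$,
\[
\int_{\R^d}h(u)N_F(u)^s\,du\le C_{d,s}\|F\|_{\mathcal C^s}^d\int_{[0,1]^d}h(F(x))\,dx,
\]
together with a version valid at each single $u$. The exponent $s$ is optimal in every dimension. Consequently, if a random field has a bounded one-point density and its $\mathcal C^s$ norm has all moments, then its number of zeros has moments of every order $p<s$. For Gaussian fields $p=s$ is allowed. No non-degeneracy of the derivatives is needed.

We then treat smooth shot noise fields on $\R^d$ at a fixed level, with neither a density nor a Morse assumption. For the Euler characteristic of the excursion set we obtain all moments, the mean, a variance of volume order, and a central limit theorem with the optimal rate.\\

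{\bf Keywords:} Kac-Rice formula, moments, critical points, Euler characteristic, shot noise processes, central limit theorem

\section{Introduction}

The topology of the excursion sets $\{f\ge u\}$ of a smooth random field is governed by the zeros of $\nabla f$. The basic tool for counting the solutions of an equation $F(x)=u$ in $Q=[0,1]^d$ is the identity
\begin{equation}\label{eq:area}
\int_{\R^d}h(u)N_F(u)\,du=\int_Qh(F(x))\,|\det DF(x)|\,dx,
\end{equation}
whose expectation is the Kac-Rice formula. The mean of $N_F(u)$ thus involves the law of the field at one point only. The corresponding formula for the $p$-th moment involves joint densities at $p$ points, which blow up on the diagonal. Even the finiteness of that moment is an old problem.

In dimension one, interpolation of the zeros gives a criterion based on the one-point density, due to Nualart and Wschebor \cite{NW}. Armentano et al.\ \cite{AADLM} improved it to moments of order $p<s-1$ for $\mathcal C^s$ paths, and extended it to the area of level hypersurfaces. For isolated zeros in dimension $d\ge2$, the available results concern Gaussian fields. Beliaev, McAuley and Muirhead \cite{BMM} bounded the third moment of the number of critical points. Gass and Stecconi \cite{GS} and Ancona and Letendre \cite{AL} then proved that $\E N_F(u)^p<\infty$ if $F$ is Gaussian and $\mathcal C^p$, and its derivatives up to order $p-1$ form a non-degenerate vector. The last condition fails for solutions of a linear differential equation, such as random waves.

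Outside the Gaussian setting, Lachi\`eze-Rey \cite{LR16} found a planar analogue of \eqref{eq:area} for the Euler characteristic $\chi$. It gives the mean and bounds the moments of $\int h(u)\chi(\{f\ge u\})du$, and it applies to shot noise fields that are assumed to be Morse. He points out that this assumption is hard to check, and that moments at a fixed level are hard to obtain.

Our main result, Theorem \ref{thm:main}, shows that the one-point law controls the higher moments as well, for any law and in any dimension. It rests on the deterministic inequality
\begin{equation}\label{eq:intro}
\sum_{z:\,F(z)=u}|\det DF(z)|^{\frac1{s-1}}\le C_{d,s}\,\|F\|_{\mathcal C^s}^{\frac d{s-1}},
\end{equation}
which plays for smooth maps the role of B\'ezout's theorem. It follows that $N_F(u)^s$ is dominated by the occupation density of $F$ at $u$. In particular, a Gaussian field with $\mathcal C^p$ paths and $F(x)$ non-degenerate has $\E N_F(u)^p<\infty$. This removes the hypothesis on the derivatives from the finiteness theorems of \cite{GS,AL}, at no cost in regularity. Under these assumptions no higher moment need be finite.

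Counting zeros through Taylor polynomials is an idea of Yomdin \cite{Y83,Y85,YC}; see also the coarse B\'ezout theorem of \cite{BPP}. Used on a single grid, it gives an exponent of order $s/d$ in place of $s$. To prove \eqref{eq:intro} we attach $d$ scales to each zero, one for each singular value of $DF$, and eliminate the variables one at a time.\\

The second part of the paper takes up the questions of \cite{LR16} at a fixed level. For any smooth stationary field whose derivatives have all moments, and for all levels outside a set of Hausdorff dimension zero, the Betti numbers of the excursion set have all moments and a Kac-Rice formula gives $\E\chi$ (Theorem \ref{thm:tame}). For shot noise fields we identify such levels explicitly and prove a Berry-Esseen theorem (Theorems \ref{thm:SN} and \ref{thm:CLT}). Earlier work on the Euler characteristic of shot noise deals with high levels \cite{AST}, with integrals over the level in the plane \cite{LR16,BD}, or, for central limit theorems, with piecewise constant kernels \cite{LR19} and polyconvex excursions \cite{Tr}. To our knowledge, no central limit theorem for $\chi$ at a fixed level was known for a kernel such as $e^{-|x|^2}$.

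\section{Kac-Rice inequality}

Cubes and boxes are closed and have sides parallel to the axes, and $|A|$ is the Lebesgue measure of a set $A$. For $s>1$ and $k=\lceil s\rceil-1$, a map is of class $\mathcal C^s$ if it has $k$ continuous derivatives, those of order $k$ being $(s-k)$-H\"older. For integer $s$ this contains the usual class. The associated norm is $\|\cdot\|_s$. For $F:Q\to\R^d$, let $N_F(u)$ be the number of solutions of $F(x)=u$ in the interior of $Q$, and put
\[
L_F(u)=\liminf_{\varepsilon\to0}\varepsilon^{-d}\,|\{x\in Q:|F(x)-u|\le\varepsilon\}|.
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $s>1$. There is $C=C(d,s)$ such that, for $K>0$ and $F:Q\to\R^d$ with $\|F\|_s\le K$, every $u\in\R^d$ satisfies
\begin{align}
\sum_{z\in Q:\,F(z)=u}|\det DF(z)|^{\frac1{s-1}}&\le CK^{\frac d{s-1}},\label{eq:bezout}\\
N_F(u)^s&\le CK^dL_F(u).\label{eq:point}
\end{align}
Moreover, for measurable $h\ge0$,
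\begin{equation}\label{eq:integral}
\int_{\R^d}h(u)N_F(u)^s\,du\le CK^d\int_Qh(F(x))\,dx.
\end{equation}
\end{theorem}

Section \ref{sec:main} of the Appendix contains the proof. It also shows that when $L_F(u)<\infty$, all the solutions counted by $N_F(u)$ are non-degenerate, a fact used earlier in \cite{AAL}. By an affine change of variables, the theorem holds on any box.

\begin{corollary}\label{cor:random}
Let $F:Q\to\R^d$ be a random field with $\mathcal C^s$ paths, let $K=1+\|F\|_s$, and fix $u\in\R^d$. Then
\begin{equation}\label{eq:KR}
\E N_F(u)^s\le C\liminf_{\varepsilon\to0}\varepsilon^{-d}\int_Q\E\big[K^d\mathbf 1_{\{|F(x)-u|\le\varepsilon\}}\big]dx.
\end{equation}
\begin{enumerate}
\item[(i)] Assume that $\P(|F(x)-u|\le\varepsilon)=O(\varepsilon^d)$ uniformly in $x$. Then $\E N_F(u)^p<\infty$ whenever $0<p<s$ and $\E K^{dp/(s-p)}<\infty$.
\item[(ii)] Assume that $F$ is Gaussian and that $F(x)$ is non-degenerate for each $x\in Q$. Then $\E N_F(u)^s<\infty$.
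\end{enumerate}
\end{corollary}

\begin{proof}
Fatou's lemma and \eqref{eq:point} give \eqref{eq:KR}. In case (i) they give $\E L_F(u)<\infty$ and $\E[N_F(u)^sK^{-d}]<\infty$, and H\"older's inequality concludes.

In case (ii), $K$ has all moments by Fernique's theorem. Write
\[
F(y)=F^x(y)+A_x(y)F(x),\qquad A_x(y)=\Cov(F(y),F(x))\Var(F(x))^{-1}.
\]
The field $F^x$ is independent of $F(x)$. By compactness $\Var(F(x))^{-1}$ is bounded, so $\|A_x\|_s$ and $\E\|F^x\|_s^d$ are bounded uniformly in $x$. For $\varepsilon\le1$, the integrand in \eqref{eq:KR} is therefore at most $C\,\P(|F(x)-u|\le\varepsilon)=O(\varepsilon^d)$.
\end{proof}

\begin{remark}[Optimality]
Take disjoint intervals $I_j\subset(0,1)$ of length $c/j^2$. On $I_j$ place $2^j$ disjoint copies of a fixed smooth bump, rescaled to width $w_j=c2^{-j}/j^2$ and height $w_j^s/j$. Their sum $\psi$ is of class $\mathcal C^s$. Let $F(x)=(\psi(x_1),x_2,\dots,x_d)-\xi$, with $\xi$ a standard Gaussian vector. This field satisfies (ii), and $N_F(0)\ge2^j$ with probability at least $c'w_j^s/j$. Hence $\E N_F(0)^p=\infty$ for all $p>s$. As $F$ is a gradient, the same example applies to critical points.
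\end{remark}

\begin{remark}
Let $F:Q\to\R^m$ with $m<d$. By the area formula, the $(d-m)$-volume of the regular part of $\{F=u\}$ in the interior of $Q$ is at most the sum, over the $m$-dimensional coordinate directions, of the average number of solutions in a slice. By Jensen's inequality, (i) and (ii) hold for this volume, with $m$ in place of $d$.
\end{remark}

\subsection{Moments of the Euler characteristic}

A box $W$ is the disjoint union of its open faces $\Gamma$, including its interior and its vertices. Let $J=J(\Gamma)$ be the set of coordinates that vary on $\Gamma$. For $i\notin J$, let $o_i=\pm1$ be the sign of the outward direction. Write $\nabla_J$ and $\nabla_J^2$ for the gradient and Hessian in the coordinates $J$.

A point $x\in\Gamma$ is \emph{critical} for $f$ if $\nabla_Jf(x)=0$; vertices are always critical. A function $f$ with two continuous derivatives is \emph{Morse} on $W$ if, at each critical point, $\nabla_J^2f(x)$ is invertible and $\partial_if(x)\ne0$ for $i\notin J$. Let $b(\cdot)$ be the sum of the Betti numbers in real \v Cech cohomology, so that $|\chi|\le b$. We use two standard facts, see \cite[Chapter 9]{AT} and \cite{GM}. If $f$ is Morse, then for every $u$ the number of critical points bounds $b(W\cap\{f\ge u\})$. If moreover $u$ is not a critical value,
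\begin{equation}\label{eq:morse}
\chi(W\cap\{f\ge u\})=\sum_\Gamma\sum_{\substack{x\in\Gamma\text{ critical}\\f(x)>u}}\sign\det(-\nabla_J^2f(x))\prod_{i\notin J}\mathbf 1_{\{o_i\partial_if(x)>0\}}.
\end{equation}
Empty determinants and products equal $1$.

\begin{corollary}
Let $f$ be a real random field on $Q$ such that $\|f\|_{s+1}$ has all moments. Assume that $\P(|\nabla_Jf(x)|\le\varepsilon)=O(\varepsilon^{\#J})$ for each $J$, uniformly in $x$. Then
\[
\E\sup_{u\in\R}b(Q\cap\{f\ge u\})^p<\infty\qquad\text{for }0<p<s.
\]
If $f$ is Gaussian and each $\nabla f(x)$ is non-degenerate, this holds for $p=s$.
\end{corollary}

\begin{proof}
Apply Corollary \ref{cor:random} to $\nabla_Jf$ on each face. The number of critical points has the stated moments. They are a.s.\ non-degenerate because $L_{\nabla_Jf}(0)<\infty$.

It remains to exclude a critical point $x\in\Gamma$ with $\partial_if(x)=0$ for some $i\notin J$. On the event $\{\|f\|_{s+1}\le k\}$, such a point forces $|\nabla_{J\cup\{i\}}f|\le Ck\varepsilon$ at one of $O(\varepsilon^{-\#J})$ grid points. This has probability $O(\varepsilon)$, so $f$ is a.s.\ Morse.
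\end{proof}

\subsection{Extension to fields without density}

A shot noise field can be constant on open sets, so it need not be Morse or have a density. We work instead with a measure of how far the level is from being critical:
\[
\tau_u(f,W)=\min_\Gamma\inf_{x\in\Gamma}\big(|f(x)-u|+|\nabla_Jf(x)|\big).
\]

\begin{definition}
Let $0<\alpha<1$. A level $u$ is \emph{$\alpha$-tame} for a stationary field $f$ if $\P(\tau_u(f,Q)\le\delta)=O(\delta^\alpha)$ as $\delta\to0$. It is \emph{tame} if it is $\alpha$-tame for some $\alpha$.
\end{definition}

Fix a smooth even probability density $\varphi$ supported in $[-1,1]$. Put $\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$, and let $\Theta_\varepsilon$ be its distribution function.

\begin{theorem}\label{thm:tame}
Let $f$ be a stationary field on $\R^d$ with $\mathcal C^\infty$ paths, such that each norm $\|f\|_s$ on $Q$ has all moments.
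\begin{enumerate}
\item[(i)] The levels that are not $\alpha$-tame form a set of Hausdorff dimension at most $\alpha$. Hence the levels that are not tame form a set of dimension $0$, and almost every level is $\alpha$-tame for all $\alpha<1$.
\item[(ii)] Let $u$ be tame and let $W$ be a box with sides $a_1,\dots,a_d$. Then $b(W\cap\{f\ge u\})$ has all moments, and
\begin{equation}\label{eq:mean}
\E\chi(W\cap\{f\ge u\})=\sum_{J\subset\{1,\dots,d\}}\rho_J(u)\prod_{i\in J}a_i,
\end{equation}
where the following limits exist:
\[
\rho_J(u)=\lim_{\varepsilon\to0}\E\Big[\Theta_\varepsilon(f(0)-u)\det(-\nabla_J^2f(0))\prod_{i\in J}\varphi_\varepsilon(\partial_if(0))\Big].
\]
\end{enumerate}
\end{theorem}

This is proved in Section \ref{sec:tame}.

\section{Euler characteristic of a shot noise process}

Let $\mu$ be a finite non-zero measure on $\G=\mathcal C^\infty(\R^d)$, and let $\eta$ be a Poisson process on $\R^d\times\G$ with intensity $\lambda=dy\otimes\mu$. The shot noise field is
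\[
f(x)=\sum_{(y,g)\in\eta}g(x-y).
\]
We write $f^R$ for the same sum restricted to $|y|\ge R$, so that $f^0=f$. The following assumption is in force throughout.

\begin{assumption}
There is $\gamma>d$ such that, for each $k$, the quantity
\[
[g]_k=\sup_x\,(1+|x|)^\gamma\max_{0\le j\le k}\|D^jg(x)\|
\]
has all moments under $\mu$.
\end{assumption}

If $\gamma'>d$ and $Z\ge0$ has all moments under $\mu$, then for any unit cube $Q'$ the sum
\begin{equation}\label{eq:Y}
Y=\sum_{(y,g)\in\eta}Z(g)(1+\dist(y,Q'))^{-\gamma'}
\end{equation}
has finite cumulants, hence all moments. Theorem \ref{thm:tame} therefore applies to $f$. To know that a given level is tame, we use one of three conditions.

\begin{enumerate}
\item[(A)] \emph{Random amplitude.} The measure $\mu$ is a multiple of the law of $Mg_0$, where the real variable $M$ has a bounded density and is independent of the kernel $g_0$. The variables $M$ and $[g_0]_k$ have all moments, and $u\ne0$.
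\item[(B)] \emph{Deterministic kernel.} The measure $\mu$ is a multiple of $\delta_g$, with $g\ge0$. There are $c,C>0$ and a finite set $V\subset[0,\infty)$ containing $0$ such that $\dist(g(x),V)\le C|\nabla g(x)|^c$ for all $x$. The level $u$ is not a finite sum of elements of $V$, repetitions allowed.
\item[(C)] \emph{Long range.} For some $c>0$ and all small $\kappa$,
\[
\lambda\{(y,g):\inf_{x\in Q}|\nabla g(x-y)|\ge\kappa\}\ge c\log(1/\kappa).
\]
\end{enumerate}

The joint characteristic function of $f(0)$, $\nabla f(0)$ and $\nabla^2f(0)$ is
\[
\Psi(t,v,B)=\exp\int\Big(e^{\imath(tg(x)+v\cdot\nabla g(x)+\sum_{k,l}B_{kl}\partial_k\partial_lg(x))}-1\Big)dx\,\mu(dg).
\]
For $v\in\R^J$, put $\Psi_J(t,v)=\det(\imath\,\partial/\partial B_{kl})_{k,l\in J}\,\Psi(t,v,B)|_{B=0}$.

\begin{theorem}\label{thm:SN}
Under (A) or (B), for every $\alpha<1$,
\begin{equation}\label{eq:uniform}
\P(\tau_u(f^R,Q')\le\delta)\le C\delta^\alpha
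\end{equation}
uniformly over $\delta>0$, $R\ge0$ and unit cubes $Q'$. Under (C), every level is tame. At any tame level, $b(W\cap\{f\ge u\})$ has all moments, and \eqref{eq:mean} holds with
\[
\rho_J(u)=\lim_{\varepsilon\to0}\int_u^\infty\Big[\int_{\R\times\R^J}e^{-\imath tw}\Psi_J(t,v)\,\widehat\varphi(\varepsilon t)\prod_{i\in J}\widehat\varphi(\varepsilon v_i)\frac{dt\,dv}{(2\pi)^{1+\#J}}\Big]dw.
\]
\end{theorem}

Now let $W_n=[-n,n]^d$ and $\chi_n=\chi(W_n\cap\{f\ge u\})$. To bound the variance from below we use one more condition.
\begin{enumerate}
\item[(P)] For $g$ in a set of positive $\mu$-measure, every small enough $t>0$ is a regular value of $g$ with $\chi(\{g\ge t\})\ne0$.
\end{enumerate}

\begin{theorem}\label{thm:CLT}
Let $u$ be $\alpha$-tame with $\alpha\gamma>8d$. Then $\Var(\chi_n)/|W_n|$ converges to a finite limit $\sigma^2(u)$. If $\sigma^2(u)>0$ and $\mathcal N$ is a standard Gaussian variable, then for large $n$
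\begin{equation}\label{eq:BE}
\sup_{t\in\R}\Big|\P\Big(\frac{\chi_n-\E\chi_n}{\sqrt{\Var\chi_n}}\le t\Big)-\P(\mathcal N\le t)\Big|\le\frac C{\sqrt{|W_n|}}.
\end{equation}
If $\gamma>8d$ and (P) holds, then $\sigma^2(u)>0$ and \eqref{eq:BE} hold for almost every $u>0$, and for every $u>0$ satisfying (A) or (B).
\end{theorem}

The rate cannot be improved, since $\chi_n$ is an integer. The two theorems are proved in Sections \ref{sec:SN} and \ref{sec:CLT}.

\begin{example}
Consider, at any intensity, one of the kernels
\[
e^{-|x|^2},\qquad(1+|x|^2)^{-\gamma/2}\ \ (\gamma>8d),\qquad e^{1-1/(1-|x|^2)}\mathbf 1_{\{|x|<1\}}.
\]
They satisfy (P), and (B) with $V=\{0,1\}$. All the conclusions above thus hold at every non-integer $u>0$. With a positive amplitude as in (A), they hold at every $u>0$.

For the third kernel, $u=1$ is a critical value with positive probability, so (B) has to exclude some levels. The second kernel satisfies (C), as does the first if $d\ge2$. For these two the moments and the mean are obtained at integer levels too, but we do not prove that $\sigma^2(u)>0$ there.
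\end{example}

\appendix
\section{Appendix}

We write $X\lesssim X'$ for $X\le CX'$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need a theorem of Kurdyka \cite{K}, in the version with parameters of Kurdyka and Parusi\'nski \cite{KP}. For a semialgebraic set $B\subset\R^p\times\R^m$, there are a constant $C$ and a finite semialgebraic partition of $B$ whose parts have $C$-quasi-convex fibres over every point of $\R^p$. This means that any two points $w,w'$ of a fibre are joined within it by an arc of length at most $C|w-w'|$.

\begin{lemma}\label{lm:alg}
Let $\Phi:\R^n\to\R^m$ be polynomial of degree at most $\nu$. The set
\[
\{x:\ |D\Phi(x)v|\ge|v|\text{ for all }v\}
\]
is a union of at most $C$ sets, on each of which $|x-x'|\le C|\Phi(x)-\Phi(x')|$. The constant $C$ depends only on $n,m,\nu$.
\end{lemma}

\begin{proof}
The triples $(\Phi,w,x)$ with $x$ in this set and $w=\Phi(x)$ form a semialgebraic set. Its fibres over $(\Phi,w)$ are discrete, since $\Phi$ is an immersion at their points, so they are finite. By cell decomposition, it is a finite union of graphs of continuous semialgebraic maps $(\Phi,w)\mapsto x$. Partition their domains by the theorem just quoted, with $\Phi$ as the parameter.

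For fixed $\Phi$, we get boundedly many continuous maps $\psi$ on $C$-quasi-convex sets, with $\Phi\circ\psi=\mathrm{id}$. The lower bound on $D\Phi$ gives $\limsup_{w'\to w}|\psi(w')-\psi(w)|/|w'-w|\le1$ at every $w$. So $\psi$ is $1$-Lipschitz for arc length, hence $C$-Lipschitz. The images of these maps are the required sets.
\end{proof}

We prove \eqref{eq:bezout} for a larger class of maps, which is stable under the elimination of a variable. Put $a=s-1$. In this subsection $Q$ is any cube of $\R^n$, $\ell(Q)$ is its side, and $3Q$ is the concentric cube of triple side. Dyadic cubes are obtained by repeatedly bisecting $Q$.

Call a continuously differentiable map $H:3Q\to\R^n$ \emph{$\nu$-regular} if, for each cube $R\subset3Q$, there is a polynomial map $P$ of degree at most $\nu$ with
\[
\|DH-DP\|\le\ell(R)^a\quad\text{on }R.
\]
Denote singular values by $\sigma_1\ge\dots\ge\sigma_n$, and set $r_i(x)=\sigma_i(DH(x))^{1/a}$. For a cube $R\subset Q$, define
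\[
S(R)=\sum_{z\in R:\,H(z)=0}\ \prod_{i=1}^n\min(\ell(R),r_i(z)),\qquad m(R)=\ell(R)^{-a}\sup_{3R}\|DH\|.
\]

\begin{proposition}\label{prop}
For $n,\nu\ge1$ and $\theta>0$, every $\nu$-regular map satisfies
\[
S(Q)\le C|Q|(1+m(Q))^\theta,\qquad C=C(n,\nu,a,\theta).
\]
\end{proposition}

The rescaling $H\mapsto\ell^{-1-a}H(x_0+\ell\,\cdot)$ preserves regularity, $m(R)$ and $S(R)/|R|$. We may thus assume $\ell(Q)=1$. In the next three lemmas $H$ is $\nu$-regular, and constants depend only on $n,\nu,a$.

\begin{lemma}[Covering]\label{lm:cover}
Let $1\ge t_1\ge\dots\ge t_n\ge\delta$ be powers of $2$. Consider the zeros $z\in Q$ such that $r_i(z)\ge t_i$ for every $i$ with $t_i>\delta$. They meet at most $C/(t_1\cdots t_n)$ dyadic cubes of side $\delta$.
\end{lemma}

\begin{proof}
If a matrix $L$ has $\sigma_j(L)\ge\zeta>0$, there is a projection $\pi$ onto $n-j$ of the coordinates such that
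\begin{equation}\label{eq:lin}
|v|\le c_n\,|(\pi v,Lv/\zeta)|,\qquad v\in\R^n.
\end{equation}
Indeed, let $V$ be spanned by the last $n-j$ right singular vectors. By the Cauchy-Binet formula, some $\pi$ satisfies $|w|\lesssim|\pi w|$ on $V$. The component of $v$ orthogonal to $V$ has norm at most $|Lv|/\zeta$, and \eqref{eq:lin} follows.

Let $R\subset Q$ be a cube of side $\varepsilon t$, with $\varepsilon$ a small constant, and let $P$ be its polynomial. At a zero $z\in R$ with $r_j(z)\ge t$, we have $\sigma_j(DP(z))\ge\zeta:=t^a/2$. Apply Lemma \ref{lm:alg} to $c_n(\pi,P/\zeta)$ for each $\pi$. This splits these zeros into boundedly many sets, on each of which
\[
|z-z'|\le C|\pi(z-z')|+C|P(z)-P(z')|/\zeta\le C|\pi(z-z')|+2C\varepsilon^a|z-z'|.
\]
The last step uses $H(z)=H(z')=0$ and the Lipschitz bound on $H-P$. For $\varepsilon$ small we obtain $|z-z'|\le2C|\pi(z-z')|$.

Consequently, in any cube of side $t$, the zeros with $r_j\ge t$ meet at most $C(t/t')^{n-j}$ dyadic cubes of side $t'\le t$. Start from the $t_1^{-n}$ dyadic cubes of side $t_1$, and apply this with $(t,t')=(t_j,t_{j+1})$ for $j=1,\dots,n$, where $t_{n+1}=\delta$. The steps with $t_j=\delta$ are trivial. The final count is at most
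\[
Ct_1^{-n}\prod_{j=1}^n(t_j/t_{j+1})^{n-j}=C/(t_1\cdots t_n).\qedhere
\]
\end{proof}

Write $x=(x_1,x')$ and $H=(H_1,H')$, and likewise for polynomial maps.

\begin{lemma}[Elimination]\label{lm:elim}
There are constants $B,C,\nu'$ with the following property. Let $M=2+m(Q)$. Let $q\subset Q$ be a cube of side $\delta\le M^{-B}$ containing a zero $z_0$ with $r_1(z_0)\ge1$.

If $n=1$, then $z_0$ is the only zero in $q$. If $n\ge2$, then after permuting variables and components, and writing $q=q_1\times q'$, there is $G:3q'\to\R^{n-1}$ such that:
\begin{enumerate}
\item[(i)] $z\mapsto z'$ maps the zeros of $H$ in $q$ injectively to zeros of $G$, and $\sigma_i(DG(z'))\ge\sigma_{i+1}(DH(z))$ for $i<n$;
\item[(ii)] $\|DG\|\le CM$, and $G/C$ is $\nu'$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M\ge2$, a large $B$ makes $\delta$ smaller than any given constant.

\emph{Continuity of $DH$.} Let $\omega(r)$ be the largest oscillation of $DH$ on a cube of side $r$ in $3Q$. By Markov's inequality, a polynomial of degree at most $\nu$ on such a cube has Lipschitz constant at most $C/r$ times its oscillation. Hence
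\[
\omega(\varepsilon r)\le C\varepsilon\,\omega(r)+Cr^a,\qquad0<\varepsilon<1,\ r\le3.
\]
Put $\beta=\frac13\min(a,\frac12)$ and fix $\varepsilon$ with $C\varepsilon\le\varepsilon^{3\beta}/2$. Iterating from $\omega(3)\le2M$ gives $\omega(r)\lesssim Mr^{3\beta}$. Let $C_1$ be a large constant depending on $n$. If $B$ is large, then $\omega(r)\le r^{2\beta}$ for $r\le C_1\delta$.

\emph{The map $G$.} Permute so that $b=\partial_1H_1(z_0)$ is an entry of $DH(z_0)$ of largest modulus. Then $|b|\ge1/n$. Let $\mathcal L$ be the convex set of matrices with $|L_{11}-b|\le|b|/2$ and $\|L\|\le2n|b|$. On the cube $q^*$ of centre $z_0$ and side $C_1\delta$, the matrix $DH$ is as close to $DH(z_0)$ as we wish, so it lies in $\mathcal L$. Thus $H_1$ is strictly monotone in $x_1$, which settles the case $n=1$.

For $x'\in3q'$, the equation $H_1(x_1,x')=0$ has a unique solution $x_1=\phi(x')$ in $q^*$, and $|\nabla\phi|\le4n$. Set $G=H'(\phi,\cdot)$. Then $DG=\Sigma(DH(\phi,\cdot))$, where
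\[
\Sigma(L)=(L_{ij}-L_{i1}L_{1j}/L_{11})_{i,j\ge2}.
\]
The map $\Sigma$ is $C$-Lipschitz on $\mathcal L$, and $\|DG\|\lesssim M$. As $v'$ varies, $v=(\nabla\phi\cdot v',v')$ describes a hyperplane, with $|v|\ge|v'|$ and $|DG\,v'|=|DH\,v|$. The min-max principle gives (i).

\emph{Regularity of $G$.} Let $R'\subset3q'$ be a cube of side $r$ and centre $y'$. Put $y=(\phi(y'),y')$, and let $R\subset q^*$ be the cube of centre $y$ and side $10n^2r$. Take its polynomial $P$, normalised by $P(y)=H(y)$. On $R$ we have $DP\in\mathcal L$ and
\[
|P-H|\lesssim r^{1+a},\quad\|DP-DH\|\lesssim r^a,\quad\operatorname{osc}DP\lesssim r^{2\beta},\quad\|D^2P\|\lesssim r^{2\beta-1}.
\]
So $P_1=0$ defines a graph $x_1=\psi(x')$ over $R'$, with $\psi(y')=y_1$, $|\nabla\psi|\le4n$ and $|\psi-\phi|\lesssim r^{1+a}$. It follows that $\|DP(\psi,\cdot)-DH(\phi,\cdot)\|\lesssim r^a$. As $\Sigma$ is Lipschitz, $\widetilde G=P'(\psi,\cdot)$ satisfies $\|D\widetilde G-DG\|\lesssim r^a$ on $R'$.

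It remains to replace $\psi$ by a polynomial. Let $T(x)=x_1-P_1(x)/\partial_1P_1(y)$, so that $\psi=T(\psi,\cdot)$. On $R$ we have $|\partial_1T|\lesssim r^{2\beta}$ and $\|D^2T\|\lesssim r^{2\beta-1}$. Define polynomials by $\psi_0=y_1$ and $\psi_{l+1}=T(\psi_l,\cdot)$. Since $T$ contracts in $x_1$, their graphs stay in $R$. By the chain rule,
\[
e_l=\sup_{R'}\big(|\psi_l-\psi|/r+|\nabla\psi_l-\nabla\psi|\big)
\]
satisfies $e_0\lesssim1$ and $e_{l+1}\le Cr^{2\beta}e_l\le r^\beta e_l$. The chain rule again, with $M\lesssim1/r$, gives
\[
\|D[P'(\psi_l,\cdot)]-D\widetilde G\|\lesssim Me_l\lesssim r^{l\beta-1}.
\]
Take $l=\lceil(1+a)/\beta\rceil$. The polynomial $P'(\psi_l,\cdot)$ has degree at most $\nu'=\nu^{l+1}$, and its derivative is within $Cr^a$ of $DG$ on $R'$.
\end{proof}

\begin{lemma}[Packing]\label{lm:pack}
There are constants $\Lambda\ge1$ and $\theta_0>0$ with the following property. Call a dyadic cube $R$ \emph{marked} if it contains a point with $\Lambda\ell(R)\le r_1<2\Lambda\ell(R)$. Then for $0<\theta\le\theta_0$,
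\[
\sum_{R\text{ marked}}|R|\,m(R)^\theta\lesssim(1+m(Q))^\theta.
\]
\end{lemma}

\begin{proof}
By equivalence of norms and Markov's inequality, there is $c>0$ such that the following holds for all large $k$. A matrix polynomial of degree at most $\nu$ has norm at least $c$ times its maximum over $3R$ throughout some dyadic cube $R^*$ lying $k$ generations below $R$.

Choose $A\ge1$ with $c(A-3^a)-3^a\ge1$, put $\Lambda=A^{1/a}$, and fix such a $k$ with $2^k\ge2\Lambda$. Call $R$ \emph{heavy} if $m(R)\ge A$. Marked cubes are heavy. If $R$ is heavy, apply the above to $DP$, where $P$ is the polynomial of $3R$. We get $r_1\ge\ell(R)$ throughout $R^*$, so no dyadic cube contained in $R^*$ is marked.

Let $U(R)$ be the sum in the statement, restricted to cubes contained in $R$ and of side at least $2^{-N}$. Let $C_N<\infty$ be the least constant with $U(R)\le C_N|R|m(R)^\theta$ for all heavy $R$. From a cube to one of its children, $m$ grows by a factor of at most $2^a$. If $R$ is not heavy, its maximal heavy subcubes therefore have $m\le2^aA$. Thus for every dyadic $R$,
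\begin{equation}\label{eq:U}
U(R)\le2^{a\theta}C_N|R|\max(A,m(R))^\theta.
\end{equation}
Now let $R$ be heavy. Bound the generations $0,\dots,k-1$ below $R$ directly. Apply \eqref{eq:U} to the cubes of generation $k$, except $R^*$, which contributes nothing. This gives
\[
C_N\le k2^{ka\theta}+(1-2^{-kn})2^{(k+1)a\theta}C_N.
\]
For small $\theta$ the last coefficient is less than $1$, so $C_N$ is bounded uniformly in $N$. Take $R=Q$ in \eqref{eq:U} and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
We argue by induction on $n$, for all $\nu$ and $\theta$ at once, and may assume $\theta\le\theta_0$. Let $S^*(R)$ be the part of $S(R)$ coming from zeros with $r_1\ge\ell(R)$. We first show that
\begin{equation}\label{eq:star}
S^*(R)\lesssim|R|(1+m(R))^\theta.
\end{equation}
By scaling, take $R=Q$ of side $1$. Let $M=2+m(Q)$, and let $\delta$ be the largest power of $2$ not exceeding $M^{-B}$. Let $q$ be a dyadic cube of side $\delta$ containing a zero with $r_1\ge1$. For any $\theta'>0$,
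\begin{equation}\label{eq:small}
S(q)\lesssim\delta^n(M\delta^{-a})^{\theta'}.
\end{equation}
For $n=1$ this is immediate from Lemma \ref{lm:elim}. For $n\ge2$, bound the factor $i=1$ in $S(q)$ by $\delta$, and apply the induction hypothesis to $G/C$ on $q'$.

Sort the zeros with $r_1\ge1$ into classes, according to the powers $t_i$ of $2$ such that $t_i\le\max(\delta,\min(1,r_i))<2t_i$. There are $O((\log M)^n)$ classes. Within a class,
\[
\min(1,r_i)\le2(t_i/\delta)\min(\delta,r_i).
\]
By Lemma \ref{lm:cover}, the class meets at most $C/(t_1\cdots t_n)$ cubes $q$. By \eqref{eq:small}, it therefore contributes at most $C(M\delta^{-a})^{\theta'}$ to $S^*(Q)$. Summing over the classes,
\[
S^*(Q)\lesssim(\log M)^nM^{(1+aB)\theta'},
\]
and a small $\theta'$ gives \eqref{eq:star}.

Zeros with $r_1=0$ contribute nothing to $S(Q)$. A zero with $0<r_1<1$ lies in a dyadic cube $R$ with $\Lambda\ell(R)\le r_1<2\Lambda\ell(R)$. This cube is marked, and $r_i\le2\Lambda\min(\ell(R),r_i)$ for all $i$. Hence, by \eqref{eq:star} and Lemma \ref{lm:pack},
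\[
S(Q)\le S^*(Q)+(2\Lambda)^n\sum_{R\text{ marked}}S^*(R)\lesssim(1+m(Q))^\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $F$ to $3Q$ with $\mathcal C^s$ norm at most $CK$. By Taylor's formula, for $C'$ large the map $H=(F-u)/(C'K)$ is $(\lceil s\rceil-1)$-regular and $\|DH\|\le1$. Then $\prod_i\min(1,r_i)=|\det DH|^{1/(s-1)}$, and Proposition \ref{prop} gives \eqref{eq:bezout}.

Let $z$ range over the interior solutions, and put $j(z)=|\det DF(z)|$. If no $j(z)$ vanishes, H\"older's inequality and \eqref{eq:bezout} give
\begin{equation}\label{eq:holder}
N_F(u)^s\le\Big(\sum_zj(z)^{\frac1{s-1}}\Big)^{s-1}\sum_z\frac1{j(z)}\lesssim K^d\sum_z\frac1{j(z)}.
\end{equation}
Take disjoint neighbourhoods of any finitely many solutions, and substitute $x=z+\varepsilon v$ in each. By Fatou's lemma, each contributes to $L_F(u)$ at least
\[
|\{v:|DF(z)v|<1\}|=|B(0,1)|/j(z),
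\]
which is infinite if $j(z)=0$. This proves \eqref{eq:point}.

Finally, by Sard's theorem \eqref{eq:holder} holds for almost every $u$. By the area formula, $\int h(u)\sum_zj(z)^{-1}du\le\int_Qh(F(x))dx$. This proves \eqref{eq:integral}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}\label{sec:tame}

Let $f$ be smooth on a box $W$, and put $K=1+\|f\|_{s+1}$, the norm being taken on $W$. For $v\in\R^d$, let $c(v)$ be the number of critical points of $f_v(x)=f(x)-v\cdot x$ on all the faces of $W$. By Sard's theorem, $f_v$ is Morse for almost every $v$. Apply \eqref{eq:integral} to $\nabla_Jf$ on each face, with $h=1$, and use Jensen's inequality. For $\varepsilon\le1$ we get
\begin{equation}\label{eq:avg}
(2\varepsilon)^{-d}\int_{[-\varepsilon,\varepsilon]^d}c(v)\,dv\le C_{W,s}(K/\varepsilon)^{d/s}.
\end{equation}

\begin{lemma}\label{lm:iso}
Assume that $\tau=\tau_u(f,W)>0$.
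\begin{enumerate}
\item[(i)] If $h$ is smooth and $\sup_W(|h|+|\nabla h|)<\tau$, then a homeomorphism of $W$ preserving each face maps $\{f\ge u\}$ onto $\{f+h\ge u\}$.
\item[(ii)] For every $s>1$, $\ b(W\cap\{f\ge u\})\le C_{W,s}(K/\min(1,\tau))^{d/s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0\le t\le1$, the level $u$ is not critical for $f+th$. Near a pair $(t,x)$ with $x\in\Gamma$ and $(f+th)(x)=u$, consider the vector field
\[
X=-h\,\nabla_J(f+th)/|\nabla_J(f+th)|^2.
\]
It is tangent to the nearby faces and satisfies $h+X\cdot\nabla(f+th)=0$. Glue these fields, and the zero field away from the level set, by a partition of unity. The flow at time $1$ is the required homeomorphism.

(ii) Let $\varepsilon$ be a small multiple of $\min(1,\tau)$. By (i) and Morse theory, $b(W\cap\{f\ge u\})\le c(v)$ for almost every $v\in[-\varepsilon,\varepsilon]^d$. Now use \eqref{eq:avg}.
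\end{proof}

The next lemma is a form of Yomdin's quantitative Sard and transversality theorems \cite{Y83,YC}.

\begin{lemma}\label{lm:sard}
Let $\Gamma$ be a closed unit cube of dimension at most $d$, and let $I$ be a unit interval. Let $\Phi:\Gamma\times I\to\R$ be smooth, with derivatives of order $k\ge2$ bounded by $K\ge1$. For $0<\delta\le\kappa\le1$, the set
\[
\{t:\ \exists x\in\Gamma,\ |\Phi(x,t)|+|\nabla_x\Phi(x,t)|\le\delta,\ |\partial_t\Phi(x,t)|\ge\kappa\}
\]
is covered by $C_{d,k}(K/\delta)^{(d+1)/(k-1)}$ intervals of length $\delta/\kappa$.
\end{lemma}

\begin{proof}
Cut $\Gamma\times I$ into cubes of side comparable to $(\delta/K)^{1/(k-1)}$, on each of which a Taylor polynomial $P$ is within $\delta/2$ of $\Phi$ in $\mathcal C^1$ norm. At the points concerned, $|P|\le2\delta$, $|\nabla_xP|\le2\delta$ and $|\partial_tP|\ge\kappa/2$.

In the variables $(x,\kappa t/\delta)$, the map $6(x,P/\delta)$ satisfies the condition of Lemma \ref{lm:alg} at these points. Its values there lie in a set of bounded diameter. So, in each cube, the points split into boundedly many sets on which $\kappa t/\delta$ has bounded oscillation.
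\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
(i) Apply Lemma \ref{lm:sard} to $\Phi(x,t)=f(x)-t$, with $\kappa=1$ and $k$ large. Do so on each closed face of $Q$ and on $O(1+\sup_Q|f|)$ unit intervals. For every $\varepsilon>0$ and $\delta=2^{-j}$, we obtain
\begin{equation}\label{eq:count}
\E\,\#\{\text{dyadic intervals of length }\delta\text{ meeting }\{u:\tau_u(f,Q)\le\delta\}\}\lesssim\delta^{-\varepsilon}.
\end{equation}
So at most $C\delta^{-\alpha-\varepsilon}$ intervals are met with probability greater than $\delta^\alpha$. A level that lies in such an interval for only finitely many $j$ is $\alpha$-tame. The other levels form a set of dimension at most $\alpha+\varepsilon$.

(ii) Each face of $W$ is covered by finitely many parallel faces of unit cubes. By stationarity, $\tau=\tau_u(f,W)$ satisfies $\P(\tau\le\delta)\lesssim\delta^\alpha$. Lemma \ref{lm:iso}(ii) with $s$ large gives all moments.

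Write $\chi=\chi(W\cap\{f\ge u\})$, and define
\[
\chi^\varepsilon=\sum_\Gamma\int_\Gamma\Theta_\varepsilon(f-u)\det(-\nabla_J^2f)\prod_{i\in J}\varphi_\varepsilon(\partial_if)\prod_{i\notin J}\Theta_\varepsilon(o_i\partial_if)\,dx.
\]
Consider the right side of \eqref{eq:morse} for $f_v$, with the condition $f_v(x)>u$ replaced by $f(x)>u+w$. By the area formula, $\chi^\varepsilon$ is its average over $(w,v)$ with density $\varphi_\varepsilon^{\otimes(d+1)}$. Hence $|\chi^\varepsilon|\lesssim(K/\varepsilon)^{d/s}$ by \eqref{eq:avg}.

Suppose that $\tau>C_W\varepsilon$ with $C_W$ large. At a critical point of $f_v$ we have $|f(x)-u|\ge\tau-|v|$, so the two conditions agree. By Lemma \ref{lm:iso}(i), $\chi^\varepsilon=\chi$. The Cauchy-Schwarz inequality now gives $\E|\chi^\varepsilon-\chi|\lesssim\varepsilon^{\alpha/2-d/s}$, which tends to $0$ for $s$ large.

Finally, $\Theta_\varepsilon(t)+\Theta_\varepsilon(-t)=1$. Summing over parallel faces and using stationarity, $\E\chi^\varepsilon$ equals the right side of \eqref{eq:mean} before the limit in $\varepsilon$ is taken. These polynomials in $a_1,\dots,a_d$ converge for all positive $a_i$, so each coefficient converges.
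\end{proof}

\subsection{Proof of Theorem \ref{thm:SN}}\label{sec:SN}

Fix a small $\varepsilon>0$, let $\delta$ be small, and put $\kappa=\delta^\varepsilon$. Choose $\vartheta>0$ with $(1-\vartheta)\gamma>d$. If $\tau_u(f^R,Q')\le\delta$, then some point $x$ of a closed face of $Q'$ satisfies
\begin{equation}\label{eq:near}
|f^R(x)-u|+|\nabla_Jf^R(x)|\le\delta.
\end{equation}
Below, atoms are points $(y,g)\in\eta$ with $|y|\ge R$.

Let $E$ be the event that, for some such $x$, some atom and some $i$, we have $|\partial_ig(x-y)|\ge\kappa$. By Mecke's formula \cite{LP}, $\P(E)$ is at most the expected $\lambda$-measure of the pairs $(y,g)$ that play this role in the field $f^R+g(\cdot-y)$. Given $g$, these $y$ lie in a cube of volume $O(1+[g]_1/\kappa)$. On each unit segment in direction $i$, apply Lemma \ref{lm:sard} with $t=y_i$, $k$ large, and
\[
\Phi(x,t)=f^R(x)+g(x-y)-u.
\]
The bound $K$ has all moments, uniformly in $R$ and $Q'$. Therefore
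\[
\P(E)\lesssim\delta^{1-\varepsilon}\kappa^{-2}=\delta^{1-3\varepsilon}.
\]

\emph{Case (C).} Take $R=0$ and $Q'=Q$. Except with probability $O(\kappa^c)$, some atom has $|\nabla g(\cdot-y)|\ge\sqrt d\,\kappa$ throughout $Q$. Then \eqref{eq:near} implies $E$. So $\P(\tau_u(f,Q)\le\delta)\lesssim\delta^{1-3\varepsilon}+\delta^{c\varepsilon}$.

\emph{Case (B).} If \eqref{eq:near} holds and $E$ fails, every atom satisfies
\[
\dist(g(x-y),V)\lesssim\min(\kappa^c,g(x-y))\le\kappa^{c\vartheta}g(x-y)^{1-\vartheta}.
\]
For all but finitely many atoms, the nearest element of $V$ is $0$. So $f^R(x)$ is within $\kappa^{c\vartheta}Y$ of a finite sum of elements of $V$, with $Y$ of the form \eqref{eq:Y}. These sums form a locally finite set that does not contain $u$. Hence $Y\gtrsim\kappa^{-c\vartheta}$, an event of probability $O(\delta)$.

\emph{Case (A).} Use the marks $(M,g_0)$. Suppose first that \eqref{eq:near} holds and some atom has $|g_0(x-y)|\ge\kappa$ and $|M|\le1/\kappa$. Argue as for $E$, with $t=M$ and $\Phi(x,t)=f^R(x)+tg_0(x-y)-u$. There are $O(1/\kappa)$ unit intervals for $t$, the bound $K$ gains a factor $1/\kappa$, and $M$ has a bounded density. This event thus has probability $O(\delta^{1-\varepsilon}\kappa^{-4})$.

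If \eqref{eq:near} holds and there is no such atom, every atom satisfies
\[
|Mg_0(x-y)|\le\kappa^\vartheta\big(|M|\,|g_0(x-y)|^{1-\vartheta}+|M|^{1+\vartheta}|g_0(x-y)|\big).
\]
Then $|u|/2\le\kappa^\vartheta Y$ with $Y$ of the form \eqref{eq:Y}, which has probability $O(\delta)$.

As $\varepsilon$ is arbitrary, \eqref{eq:uniform} follows in cases (A) and (B). The moments and the mean come from Theorem \ref{thm:tame}. For the expression of $\rho_J$, note that
\[
\Psi_J(t,v)=\E\big[e^{\imath(tf(0)+v\cdot\nabla_Jf(0))}\det(-\nabla_J^2f(0))\big],
\]
write $\Theta_\varepsilon(f(0)-u)=\int_u^\infty\varphi_\varepsilon(f(0)-w)dw$, and apply Fourier inversion to each factor $\varphi_\varepsilon$.\qed

\subsection{Proof of Theorem \ref{thm:CLT}}\label{sec:CLT}

We follow the scheme of \cite{LR19}, which uses the second order Poincar\'e inequality of \cite{LPS} without a stabilisation radius. The new inputs are the moment bound and tameness. The criterion for a positive variance is in the spirit of \cite{PY,LR19}.

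\emph{Local estimates.} For an open face $\Gamma$ of the unit grid, put
\[
X_\Gamma(f)=\sum_{\Gamma'\subset\overline\Gamma}(-1)^{\dim\Gamma-\dim\Gamma'}\chi(\overline{\Gamma'}\cap\{f\ge u\}).
\]
By additivity of $\chi$, we have a.s.\ $\chi_n=\sum_{\Gamma\subset W_n}X_\Gamma$. By Lemma \ref{lm:iso}(ii), applied on closed faces, the $X_\Gamma$ have uniformly bounded moments of each order.

Let $\Delta_\xi$ denote the change of a functional when the point $\xi=(y,g)$ is added to $\eta$. For $z\in\mathbb Z^d$, let $C_z=(z+[0,1)^d)\times\G$. Draw $\xi\in C_z$ and $\xi'\in C_{z'}$ from the normalised restrictions of $\lambda$, independently of each other and of $\eta$. Write $\|\cdot\|$ for the $L^4$ norm on this extended probability space.

By Mecke's formula, adding one or both points to $\eta$ changes its law by a density whose moments are bounded uniformly in $z,z'$. By H\"older's inequality, the moment bounds on $X_\Gamma$ remain valid for the modified configurations. So does tameness on each grid cube, with any exponent $\alpha'<\alpha$.

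On a grid cube containing $\Gamma$, the function $g(\cdot-y)$ has $\mathcal C^1$ norm at most $C[g]_1(1+\dist(z,\Gamma))^{-\gamma}$. By Lemma \ref{lm:iso}(i), $\Delta_\xi X_\Gamma=0$ unless $\tau_u$ on that cube is at most this quantity. Since $\alpha\gamma/4>2d$, H\"older's inequality gives, for some $\varepsilon>0$,
\[
\|\Delta_\xi X_\Gamma\|\lesssim w(z,\Gamma)^2,\qquad w(z,\Gamma)=(1+\dist(z,\Gamma))^{-d-\varepsilon}.
\]
The same bound holds after adding $\xi'$. By symmetry, $\|\Delta_\xi\Delta_{\xi'}X_\Gamma\|\lesssim w(z,\Gamma)w(z',\Gamma)$. With $e_z=\sum_{\Gamma\subset W_n}w(z,\Gamma)$, we obtain
\begin{equation}\label{eq:diff}
\|\Delta_\xi\chi_n\|+\sum_{z'}\|\Delta_\xi\Delta_{\xi'}\chi_n\|\lesssim e_z\lesssim1,\qquad\sum_ze_z\lesssim|W_n|.
\end{equation}

\emph{Variance.} The Fock space identity \cite{LP} states that a square integrable functional $U$ satisfies $\E U^2=\sum_{k\ge0}\frac1{k!}\int(\E\Delta^kU)^2d\lambda^k$. Let $\mathcal Q(U)$ be the same series with $(k+1)!$ in place of $k!$. Then $\mathcal Q^{1/2}$ is a norm dominated by the $L^2$ norm, and
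\[
\Var\chi_n=\int\mathcal Q(\Delta_\xi\chi_n)\,\lambda(d\xi).
\]
Let $Z_\xi=\sum_\Gamma\Delta_\xi X_\Gamma$, summed over the whole grid. The terms are integers with summable norms, so a.s.\ only finitely many are non-zero. The norm $\|\Delta_\xi\chi_n-Z_\xi\|$ tends to $0$ as $\dist(z,W_n^c)\to\infty$, and $\sum_{z\notin W_n}e_z^2=o(|W_n|)$. By stationarity,
\[
\frac{\Var\chi_n}{|W_n|}\to\sigma^2(u):=\int_{C_0}\mathcal Q(Z_\xi)\,\lambda(d\xi)<\infty.
\]

\emph{Normal approximation.} Assume $\sigma^2(u)>0$, and let $U=(\chi_n-\E\chi_n)/\sqrt{\Var\chi_n}$. For fixed $\xi,\xi'$, let $A(\xi)$ and $B(\xi,\xi')$ be the $L^4(\P)$ norms of $\Delta_\xi U$ and $\Delta_\xi\Delta_{\xi'}U$. Provided $\int A^2<\infty$, Theorem 1.2 of \cite{LPS} and the Cauchy-Schwarz inequality bound the left side of \eqref{eq:BE} by a constant times
\[
\Big[\int\Big(\int(A+B)B\,d\xi\Big)^2d\xi'+\iint(A^2+B^2)B^2+\int A^4\Big]^{1/2}+(\E U^4)^{1/4}\int A^3.
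\]
Here $A=A(\xi)$, and all integrals are with respect to $\lambda$.

Split each integral over the cells $C_z$, and use H\"older's inequality and \eqref{eq:diff}. An integral with $p\le4$ factors $A$ or $B$ is then $O(|W_n|^{1-p/2})$. In particular $\int A^2=O(1)$. The Poincar\'e inequality for $U^2$ gives
\[
\E U^4\le1+8(\E U^4)^{1/2}\int A^2+2\int A^4,
\]
so $\E U^4=O(1)$. This proves \eqref{eq:BE}.

\emph{Positivity.} Let $\gamma>8d$ and assume (P). By Theorems \ref{thm:tame} and \ref{thm:SN}, the levels in the last assertion are $\alpha$-tame for all $\alpha<1$. Let $u>0$ be such a level, and suppose that $\sigma^2(u)=0$.

Then $Z_\xi=0$ a.s., for $\lambda$-almost every $\xi$. Add $m$ points $(y_i,g_i)$ one at a time and use Mecke's formula. For $\lambda^m$-almost every choice, $h=\sum_ig_i(\cdot-y_i)$ satisfies
\begin{equation}\label{eq:zero}
\sum_\Gamma\big(X_\Gamma(f^R+h)-X_\Gamma(f^R)\big)=0\quad\text{a.s.}
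\end{equation}
with $R=0$. The event that $\eta$ has no point with $|y|<R$ has positive probability. Conditioning on it gives \eqref{eq:zero} for every integer $R$.

The space of $\mathcal C^1$ functions vanishing at infinity with their gradient is separable for the norm $\sup(|g|+|\nabla g|)$. So some $g_*$ in the support of $\mu$ for this norm has the property in (P). Take $m$ so large that $u$ is a regular value of $mg_*$ and $\chi(\{mg_*\ge u\})\ne0$. Take $L$ with $|mg_*|\le u/4$ outside the interior of $W_L$, and then $\varepsilon_0>0$ with $2\varepsilon_0<\min(u/4,\tau_u(mg_*,W_L))$. The choices for which $h$ is within $\varepsilon_0$ of $mg_*$ have positive $\lambda^m$-measure. Fix one that satisfies \eqref{eq:zero}.

Let $R'=\lfloor R/(2\sqrt d)\rfloor$. The supremum of $|f^R|+|\nabla f^R|$ on $W_{R'}$ has mean $O(R^{d-\gamma})$, so it is below $\varepsilon_0$ with probability tending to $1$. In that case, by Lemma \ref{lm:iso}(i), the faces in $W_{R'}$ contribute $\chi(\{mg_*\ge u\})\ne0$ to \eqref{eq:zero}.

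By the same lemma and the decay of $h$, for large $R$ all other faces contribute $0$, except with probability at most
\[
p_R(u)=\sum_{z\in\mathbb Z^d,\ |z|\ge R'}\P\big(\tau_u(f^R,z+Q)\le|z|^{-2d}\big).
\]
So \eqref{eq:zero} is impossible if $\liminf_Rp_R(u)=0$. Under (A) or (B), this follows from \eqref{eq:uniform} with $\alpha=3/4$.

In general, \eqref{eq:count} uses only moments of derivatives, so it holds for $f^R$ on $z+Q$, uniformly in $R$ and $z$. With $\varepsilon=1/4$ it gives
\[
\int_\R p_R(u)\,du\lesssim\sum_{|z|\ge R'}|z|^{-3d/2}\to0.
\]
By Fatou's lemma, $\liminf_Rp_R(u)=0$ for almost every $u$.\qed

\end{document}
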